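\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[english]{babel}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\def\bq{\begin{equation}}
\def\eq{\end{equation}}
\def\l{\lambda}
\def\m{\mathfrak m}
\def\L{\mathcal L}
\def\W{\mathcal W}
\def\ord{\mathop{\rm ord}\nolimits}
\def\Lie{\mathop{\rm Lie}\nolimits}
\def\proof{\par\noindent\textbf{Proof.} }
\def\qed{\hfill$\square$\par\medskip}

\begin{document}

\title{Prym variety arithmetic and superintegrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scalar multiplication on elliptic and hyperelliptic curves is known to generate superintegrable deformations of the oscillator, the Kepler problem and the geodesic flow on the sphere. We replace these curves by double covers of a curve of arbitrary genus, and obtain St\"ackel systems with $n$ degrees of freedom and $2n-1$ rational first integrals. We also prove a converse. For $n\geq4$ we classify all maximally superintegrable St\"ackel systems with algebraic separated relations, provided that the entries in each row of the St\"ackel matrix are linearly independent. The same classification holds for $n=2,3$ apart from the systems attached to lines and conics. Base curves of positive genus occur only for indefinite metrics.
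\end{abstract}

\section{Introduction}
Euler found that the equation $dx_1/y_1+dx_2/y_2=0$ on an elliptic curve has an algebraic general integral. Abel and Jacobi extended this fact to curves of higher genus. When such equations determine the shape of the trajectories of a separable Hamiltonian system, their algebraic integrals become additional first integrals \cite{ts07,ts09}.

In \cite{ts19} Tsiganov applied this idea to the equation
\[
k_1\dfrac{dx_1}{y_1}+k_2\dfrac{dx_2}{y_2}=0\,,\qquad k_1,k_2\in\mathbb Z\,.
\]
He obtained superintegrable deformations of the Kepler problem, the oscillator and the two-dimensional sphere, with algebraic or rational integrals. An earlier example with weights $1$ and $2$ is due to Chen, Kalnins, Li and Miller \cite{ckl}. The algebras of these integrals were computed in \cite{ts19k}. In \cite{ts20} the construction was extended to $n$ degrees of freedom, arbitrary integer weights and hyperelliptic curves of genus less than $n$. In \cite{ts20b} it was applied to the non-hyperelliptic spectral curve of a magnetic chain. In these works the additional integrals are coordinates of a fixed point on a Jacobian, and the conditions obtained are sufficient ones.

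This paper goes further in two directions.
\begin{itemize}
\item In Section 2 we construct maximally superintegrable St\"ackel systems over a base curve $C$ of any genus $g$. The fixed point now lies on a Prym variety, and the genus of the separation curve may exceed $n$. The systems of \cite{ts19} and the maximally superintegrable systems of \cite{ts20} belong to the case $g=0$. For $g\geq1$ we show, under two mild assumptions, that the additional rational integrals cannot be polynomial in momenta.
\item In Section 3 we prove a necessary and sufficient condition for maximal superintegrability, Proposition \ref{main}. We allow $n$ unrelated algebraic separation curves, arbitrary algebraic potentials and integrals of any degree. It turns out that superintegrability forces a common curve, integer weights and the addition law on a generalized Prym variety.
\end{itemize}
Double covers defined by quadratic differentials and their Prym varieties come from the Hitchin systems \cite{hit,mar}; for separation of variables in these systems see \cite{hur,bs}. We take one point more than the dimension of the Prym variety, and our Hamiltonian is the coefficient of a polar part which is kept fixed in the Hitchin systems.

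\subsection{Arithmetic of Prym varieties}
All curves are complex, irreducible and projective. Let $\m$ be an effective divisor on a smooth curve $X$. We use the following standard properties of the generalized Jacobian $J_\m$, see \cite[Chapter V]{ser}.
\begin{itemize}
\item $J_\m$ is a connected commutative algebraic group. It is an extension of the Jacobian of $X$ by the product $T\times V$ of a torus and a vector group.
\item The image of the Abel map $X\setminus\mathrm{supp}\,\m\to J_\m$ generates $J_\m$. This map identifies the invariant 1-forms with $H^0(X,K_X+\m)$, and it induces an isomorphism on $H_1(\cdot,\mathbb Z)$. Small loops around the points of $\m$ generate $H_1(T,\mathbb Z)$.
\item A form vanishes on $\Lie V$ if and only if it has at most simple poles. Its restriction to $\Lie T$ is given by its residues, and characters of $T$ correspond to integer residues.
\end{itemize}
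We call a subspace of $H^0(X,K_X+\m)$ \emph{algebraic} if its annihilator in $\Lie J_\m$ is the Lie algebra of an algebraic subgroup. Sums and intersections of algebraic subspaces are algebraic.

Now let $C$ be a smooth curve of genus $g$ with canonical divisor $K$, and let $D$ be an effective divisor on $C$. Take a quadratic differential $q\in H^0(C,2K+2D)$ which is not a square. The equation
\[
X:\qquad \l^2=q
\]
defines a smooth double cover $\pi:X\to C$ with involution $\iota$, ramification divisor $R$ and a 1-form $\l$. Put
\[
\m=\pi^*D+\mathrm{div}\,\l-2R\,.
\]
Over a point $z$ where $q$ has order $m\geq-2D(z)$, the multiplicity of $\m$ is $D(z)+m/2$ for even $m$ and $2D(z)+m-1$ for odd $m$. Hence $\m$ is effective. Every $\iota$-odd differential on $X$ has the form $w/\l$, where $w$ is a quadratic differential on $C$, and $\mathrm{div}(w/\l)=\pi^*(\mathrm{div}\,w+D)-\m$. Therefore the odd part of $H^0(X,K_X+\m)$ is
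\bq\label{odd}
H^0(X,K_X+\m)^-=\bigl\{w/\l:\ w\in H^0(C,2K+D)\bigr\}\,.
\eq
This is the cotangent space of the generalized Prym variety $\mathrm{Prym}_\m=(1-\iota)J_\m$, which is an abelian variety when $\m=0$. The map $P\mapsto[P-\iota P]\in\mathrm{Prym}_\m$ pulls an odd form $\omega$ back to $2\omega$.

\section{Superintegrable systems with $n$ degrees of freedom}
Let $n\geq2$, let $C_1,\ldots,C_n$ be smooth curves, and let $q_{i0},\ldots,q_{in}$ be meromorphic quadratic differentials on $C_i$. In a local coordinate we write $q_{ij}=s_{ij}(u_i)\,du_i^2$ and $\l_i=p_i\,du_i$. An \emph{algebraic St\"ackel system} on $T^*C_1\times\cdots\times T^*C_n$ is defined by the separated relations
\bq\label{sep}
X_i:\qquad \l_i^2=q_{i0}+I_1q_{i1}+\cdots+I_nq_{in}\,,\qquad i=1,\ldots,n\,.
\eq
We always assume that
\bq\label{nondeg}
q_{i1},\ldots,q_{in}\quad\mbox{are linearly independent for every } i\,.
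\eq
Then the St\"ackel matrix $(s_{ij})_{i,j=1}^n$ is generically invertible, and (\ref{sep}) defines commuting functions $I_1,\ldots,I_n$ of second order in momenta. The Hamiltonian is
\[
H=I_1=\sum_i \mathrm g^{ii}\,(p_i^2-s_{i0})\,,\qquad\mbox{where}\qquad \sum_i \mathrm g^{ii}s_{ij}=\delta_{1j}\,,\quad j=1,\ldots,n\,.
\]
The image $\Gamma_i\subset\mathbb P^n$ of $C_i$ under the map $(q_{i0}:\cdots:q_{in})$ is called the $i$-th \emph{St\"ackel curve}.

For generic values $I=(I_1,\ldots,I_n)$ the right-hand side of (\ref{sep}) has simple zeros among its zeros. So the curves $X_i$ are irreducible, and the level set is birational to $X_1\times\cdots\times X_n$. Since $\dot u_i=2\mathrm g^{ii}p_i$, the trajectories on this level set are determined by the $n-1$ independent equations
\bq\label{abel}
\sum_{i=1}^n\omega_i(w)=0\,,\qquad \omega_i(w)=\dfrac{w_2q_{i2}+\cdots+w_nq_{in}}{\l_i}\,,\qquad w\in W=\mathbb C^{n-1}.
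\eq

We call the system \emph{superintegrable} if $H$ has $2n-1$ functionally independent first integrals which are algebraic functions on the phase space. They can then be chosen rational, because the coefficients of the minimal polynomial of an algebraic first integral are first integrals.

\begin{prop}\label{constr}
Let $C$ be a curve of genus $g$, and let $D>0$ be an effective divisor with
\[
n=3g-2+\deg D\geq2\,.
\]
Take a basis $q_2,\ldots,q_n$ of $H^0(C,2K+D)$ and any $q_0,q_1\in H^0(C,2K+2D)$ with $q_1\notin H^0(C,2K+D)$. Then for any positive integers $k_1,\ldots,k_n$ the St\"ackel system on $(T^*C)^n$ with separated relations
\bq\label{sep-k}
\left(\dfrac{p_i\,du_i}{k_i}\right)^2=q_0(u_i)+I_1q_1(u_i)+\cdots+I_nq_n(u_i)
\eq
has $2n-1$ independent rational first integrals. The additional integrals are coordinates of the point
\bq\label{mu}
\mu=k_1[P_1-\iota P_1]+\cdots+k_n[P_n-\iota P_n]\in\mathrm{Prym}_\m\,,
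\eq
where $P_i=(u_i,\,p_idu_i/k_i)$ are points on the curve $X$ given by $\l^2=q_0+\sum I_jq_j$.
\end{prop}
\proof By the Riemann--Roch theorem $h^0(2K+D)=n-1$ and $h^0(2K+2D)>n-1$, so such differentials exist. Equations (\ref{abel}) take the form
\[
\sum_i k_i\,\dfrac{w}{\l}(P_i)=0\,,\qquad w\in H^0(C,2K+D)\,.
\]
By (\ref{odd}) this means that $d\mu=0$ along the trajectories. The $n-1$ forms $q_j/\l$, $j\geq2$, are linearly independent, so $\mu$ maps $X^n$ dominantly to the $(n-1)$-dimensional variety $\mathrm{Prym}_\m$.

The curve $X$, the divisor $\m$ and the map $\mu$ are defined over the field $\mathbb C(I_1,\ldots,I_n)$. Take $n-1$ algebraically independent functions on $\mathrm{Prym}_\m$ defined over this field. Their pull-backs are rational first integrals which remain independent on a generic level set of $I_1,\ldots,I_n$. \qed

\subsection{Rational base curve}
At $g=0$ the curve $X$ is hyperelliptic and $\iota=-1$ on its Jacobian. For $n=2$, and up to normalization, the three systems of \cite{ts19} correspond to the following data:
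\[
\begin{array}{lll}
\mbox{Kepler:}&q=\dfrac{I_1x^2-\alpha x+I_2}{x^2-\kappa^2}\,dx^2\,,&D=(\kappa)+(-\kappa)+2(\infty)\,,\\[3mm]
\mbox{oscillator:}&q=\dfrac{\alpha^2x(x-\kappa^2)+I_1x+I_2}{4x(x-\kappa^2)}\,dx^2\,,&D=(0)+(\kappa^2)+2(\infty)\,,\\[3mm]
\mbox{sphere:}&q=\dfrac{I_1x+I_2}{(x-\alpha_1)(x-\alpha_2)(x-\alpha_3)}\,dx^2\,,\quad&D=(\alpha_1)+(\alpha_2)+(\alpha_3)+(\infty)\,.
\end{array}
\]
The maximally superintegrable systems of \cite{ts20} correspond to $D=(e_1)+\cdots+(e_M)+(n+2-M)(\infty)$, where $q_0$ and $q_1$ have at most simple poles at the points $e_j$.

For general $g$ and $\m=0$ the genus of $X$ is $4g-3+\deg D=n+g-1$. Thus for $g\geq1$ the condition of \cite{ts20}, that $n$ be greater than the genus of $X$, fails.

\subsection{New superintegrable systems over an elliptic curve}
Let $C$ be an elliptic curve with flat coordinate $u$ and Weierstrass functions $\wp,\zeta,\sigma$, and let $D=2(0)$. Then $n=3$, and we can take
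\[
X:\qquad p^2=\alpha^2\wp(u)^2+I_1\wp'(u)+I_2\wp(u)+I_3\,.
\]
This curve has genus three, and $\m=0$. Write $\wp_i=\wp(u_i)$ and $\wp'_i=\wp'(u_i)$. By Proposition \ref{constr} the Hamiltonian
\bq\label{ham3}
H=\dfrac{\sum_{\rm cyc}(\wp_2-\wp_3)\left(k_1^{-2}p_1^2-\alpha^2\wp_1^2\right)}{\sum_{\rm cyc}(\wp_2-\wp_3)\,\wp'_1}
\eq
has five independent rational first integrals for all positive integers $k_1,k_2,k_3$. The sums are over cyclic permutations of the indices.

At $k_1=k_2=k_3=1$ an additional integral has a short closed form. Put $r_i=p_i-\alpha\wp_i$, $s=u_1+u_2+u_3$ and
\[
h(b)=\sum_{\rm cyc}(r_2-r_3)\bigl(\zeta(u_1-b)-\zeta(u_1)\bigr)\,,\qquad
\Theta(b)=\dfrac{h(b)}{\sigma(b)}\prod_{i=1}^3\sigma(b-u_i)\,.
\]
We claim that for a constant $\varepsilon$ outside the period lattice
\bq\label{int3}
F=\dfrac{\Theta(s/2+\varepsilon)}{\Theta(s/2)}
\eq
is a first integral independent of $I_1,I_2,I_3$. It is fractional-linear in momenta.

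The elliptic function $h(b)$ has simple poles at $u_1,u_2,u_3$ and zeros $0,b_+,b_-$, which we choose so that $b_++b_-=s$. Hence $\Theta(b)$ is proportional to $\sigma(b-b_+)\sigma(b-b_-)$, and
\[
F=\sigma(\varepsilon)^2\bigl(\wp(\varepsilon)-\wp(\beta)\bigr)\,,\qquad \beta=(b_+-b_-)/2\,.
\]
The equation $h(b_+)=0$ says that for some $c_0,c_1$ the function
\[
\psi=p-\alpha\wp(u)-c_0-c_1\bigl(\zeta(u-b_+)-\zeta(u)\bigr)
\]
on $X$ vanishes at $P_1,P_2,P_3$. Its poles are bounded by $\pi^*(b_+)+E$, where $E$ is a fixed divisor of degree three over $u=0$. So there are two more points $Q_1,Q_2$ with
\[
P_1+P_2+P_3+Q_1+Q_2\sim\pi^*(b_+)+E\,.
\]
Applying $1-\iota$ we get $\sum[Q_j-\iota Q_j]=[E-\iota E]-\mu$. The map from $X^2$ to the Prym surface is dominant and generically finite. Therefore $Q_1,Q_2$ are constant along a generic trajectory, and they sweep out an open subset of $X^2$ when the trajectory varies in the level set. Applying $\pi$ to the same relation we get $\pi(Q_1)+\pi(Q_2)=2b_+-s=2\beta$ on $C$, which proves the claim.

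Thus the curve $\psi=0$ rotates around two fixed points $Q_1,Q_2$. It plays the role of the parabola in \cite{ts19}.

\subsection{Absence of polynomial integrals}
At $g=0$ and equal weights the additional integrals in \cite{ts19} are polynomial in momenta. Positive genus behaves differently.

\begin{prop}\label{nopoly}
In Proposition \ref{constr} assume that $g\geq1$, that $\m=0$ for generic $I$, and that the map $(q_0:\cdots:q_n)$ is birational onto its image. Then every rational first integral $F$ which is polynomial in momenta is a function of $I_1,\ldots,I_n$.
\end{prop}
The assumptions hold for (\ref{ham3}). They also hold in every genus $g\geq1$ when $\deg D\geq3$ and $q_1$ has polar divisor $2D$, because $2K+D$ is then very ample.

\proof Fix generic $I$ and put $A=\mathrm{Prym}_0$. Every irreducible divisor in $X^n$ projects onto $X^{n-1}$ when a suitable factor is omitted. So $\mu:X^n\to A$ is a submersion at the generic point of every divisor. In the Stein factorization $X^n\to A'\to A$ the finite map is therefore unramified in codimension one. It is \'etale by purity of the branch locus, so $A'$ is an abelian variety.

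The first map has the form $\sum f_i(P_i)$ with $f_i\circ\iota=-f_i+\mathrm{const}$. The integral $F$ descends to $A'$. No divisor of $X^n$ is mapped into codimension two, so the polar divisor of $F$ is the pull-back of a divisor $\Xi$ on $A'$. In particular, its components are tangent to the trajectories, and none of them has the form $P_i=\mathrm{const}$.

Since $F$ is polynomial in momenta, its poles lie over finitely many irreducible divisors of $C^n$ which do not depend on $I$. Let $\Delta$, with local equation $\phi=0$, be one of them which carries a pole for generic $I$. The tangency condition is
\[
\sum_i \dfrac{\partial\phi}{\partial u_i}\,e_i\,p_i=0\,,
\]
where $e_i$ is the cofactor of $s_{i1}$ in the St\"ackel matrix. If $\partial\phi/\partial u_i\not\equiv0$ on $\Delta$, then $\Delta$ projects onto the other $n-1$ factors, and $e_i\not\equiv0$ on $\Delta$. So at a generic point of $\Delta$ the momenta $p_i$, regarded as functions of $I$, are linearly dependent. They are square roots of nonconstant affine functions of $I$, and hence two of these affine functions are proportional. By birationality, $\Delta$ is a diagonal $\pi(P_i)=\pi(P_j)$.

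Now fix generic points $P_j$, $j\neq i$, and regard $F$ as a function of $P_i$. The image of its polar divisor on $C$ is $\sum_{j\neq i}m_{ij}\,\pi(P_j)$, with constant integers $m_{ij}\geq0$. On the other hand, this polar divisor is the pull-back under $f_i$ of a translate of $\Xi$, so its class moves in a coset of $f_i^*\mathrm{Pic}^0(A')$. The involution acts on this connected group as $-1$, so the norm map to $\mathrm{Pic}\,C$ annihilates it. Hence the class of $\sum m_{ij}\pi(P_j)$ does not depend on the points $P_j$. For $g\geq1$ this forces all $m_{ij}=0$. Thus $F$ has no poles on $X^n$ and is constant on the level set. \qed

\section{Classification of superintegrable St\"ackel systems}
We return to the general relations (\ref{sep}), where the curves $C_i$ and the differentials $q_{ij}$ are unrelated for different $i$.

\begin{prop}\label{main}
Consider an algebraic St\"ackel system satisfying (\ref{nondeg}), and suppose that at least one St\"ackel curve has degree $d\geq3$. The system is superintegrable if and only if there exist a curve $C$, finite maps $\pi_i:C_i\to C$, meromorphic quadratic differentials $q_0,\ldots,q_n$ on $C$ and positive integers $k_i$ such that
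\bq\label{common}
q_{ij}=k_i^2\,\pi_i^*q_j\qquad\mbox{for all } i,j\,,
\eq
and the following two conditions hold.
\begin{itemize}
\item[(A)] There is an effective divisor $D$ on $C$ such that
\[
H^0(C,2K+D)\subset\mathrm{span}(q_2,\ldots,q_n)\,,\qquad q_0,\ldots,q_n\in H^0(C,2K+2D)\,.
\]
\item[(B)] For generic $I$ let $\W$ be the span of $q_2/\l,\ldots,q_n/\l$ on the curve $X$ given by $\l^2=q_0+\sum I_jq_j$. The space of residue vectors of the forms in $\W$ is spanned by rational vectors, and every vector in it is the residue vector of a form in $\W$ with at most simple poles.
\end{itemize}
\end{prop}

By (\ref{nondeg}) a St\"ackel curve spans at least a hyperplane of $\mathbb P^n$, so its degree is at least $n-1$. Hence \emph{the assumption on the degree is automatic for $n\geq4$}. For $n=3$ it holds whenever some potential term $q_{i0}$ is not a linear combination of $q_{i1},q_{i2},q_{i3}$. It cannot be omitted altogether: the system $p_i^2=k_i^2(I_1u_i+I_2)$, $i=1,2$, has the additional integral $p_1+p_2$ for irrational $k_1/k_2$ as well.

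Condition (B) is empty if the forms in $\W$ have no residues. By (\ref{odd}) it also holds if the first inclusion in (A) is an equality, which is the case of Proposition \ref{constr}. If all forms $\omega_i(w)$ are holomorphic, then this inclusion must be an equality. So in that case Proposition \ref{constr} gives the complete list, up to the coverings $\pi_i$.

The proof of necessity has three parts. We first show that equations (\ref{abel}) come from an algebraic group. We then bound the dimension of its abelian part from below by counting cycles, and from above by the Riemann--Roch theorem. The two bounds are compatible only when (\ref{common}) and (A) hold.

\subsection{Algebraic trajectories and algebraic groups}
Fix generic $I$. Let $J_i$ be a generalized Jacobian of $X_i$ whose modulus bounds the poles of all $\omega_i(w)$. The next statement belongs to the circle of converses of Abel's theorem, cf.\ \cite{gr}.

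\begin{lem}\label{group}
If the system is superintegrable, then there are a connected commutative algebraic group $G$ with $\Lie G=W^*$ and surjective homomorphisms $J_i\to G$ under which $w\in W$ pulls back to $\omega_i(w)$.
\end{lem}
\proof The forms $\sum_i\omega_i(w)$ are invariant forms on $J=\prod J_i$. Let $J_0\subset J$ be the largest connected algebraic subgroup on which they all vanish, and put $G=J/J_0$. There are natural maps $f_i:X_i\dashrightarrow G$ and a projection $\Lie G\to W^*$.

By superintegrability a generic trajectory is an open part of an algebraic curve $Y$. The differences of points of its image in $J$ generate a connected algebraic subgroup. This subgroup is the image of a finite product of copies of $Y$ under an alternating sum, so by (\ref{abel}) it lies in $J_0$. Thus $\sum f_i(P_i)$ is constant on generic trajectories. Let $t_i(P)\in\Lie G$ be the tangent vector of $f_i$ at $P$. Then $t_1(P_1),\ldots,t_n(P_n)$ are linearly dependent for generic $P_1,\ldots,P_n$.

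Let $V_i$ be the span of all vectors $t_i(P)$. By (\ref{nondeg}) each $V_i$ projects onto $W^*$. Hence $\dim V_i\geq n-1$, and any $n-1$ of the vectors $t_i(P_i)$ are generically independent. Varying $P_n$ we find
\[
V_n=\mathrm{span}\bigl(t_1(P_1),\ldots,t_{n-1}(P_{n-1})\bigr)
\]
for all generic $P_1,\ldots,P_{n-1}$. So all $V_i$ coincide and have dimension $n-1$. The curves $f_i(X_i)$ generate $G$, and therefore $\Lie G=V_i\cong W^*$ for every $i$. \qed

Let $\Lambda\subset W^*$ be the rational span of the period lattice of $G$. Let $U\subset W$ be the cotangent space of the abelian variety obtained as the quotient of $G$ by its maximal connected linear subgroup. A surjection $J_i\to G$ is surjective on the linear parts and on rational homology. So we have the following properties.
\begin{itemize}
\item[(G1)] For each $i$, the period vectors $w\mapsto\oint\omega_i(w)$ of rational cycles on $X_i$ are exactly the elements of $\Lambda$.
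\item[(G2)] For $w\in U$ all $\omega_i(w)$ are holomorphic. The restriction of $\Lambda$ to $U$ has dimension $2\dim U$ over $\mathbb Q$.
\item[(G3)] An element of $\Lambda$ which vanishes on $U$ is the period vector of a rational combination of small loops on $X_1$.
\end{itemize}

\subsection{Cycles with vanishing moments}
Let $\Gamma\subset\mathbb P^n$ be a curve with normalization $C$. Let $Z\subset C$ be the preimage of a hyperplane $\Pi$ not containing $\Gamma$, and let $S\supset Z$ be a finite set. Let $\L$ be a local system on $C\setminus S$ whose stalks are finite-dimensional $\mathbb Q$-vector spaces of germs of holomorphic 1-forms, and whose parallel transport is analytic continuation.

A cycle $c$ with coefficients in $\L$ is a finite sum of oriented arcs $e$, carrying sections $\alpha_e$ of $\L$, whose boundary is zero. For a function $\varphi$ we put $\int_c\varphi=\sum_e\int_e\varphi\,\alpha_e$. A \emph{small loop} is a small circle around a point of $S$ carrying a section of $\L$ which is single-valued along it.

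The following lemma uses the Cauchy transform method familiar from moment problems on curves \cite{wer,pm}.

\begin{lem}\label{moment}
Let $\Phi_0$ be a polynomial on the affine space $\mathbb P^n\setminus\Pi$ which does not vanish identically on $\Gamma$. If $\int_c\Phi_0\Phi=0$ for all polynomials $\Phi$, then $c$ is homologous to a sum of small loops.
\end{lem}
\proof The conductor of the affine curve $\Gamma\setminus\Pi$ is a nonzero ideal in the ring of regular functions on $C\setminus Z$. So there is an effective divisor $B$ on $C\setminus Z$ such that every function of this ring vanishing on $B$ has the form $\Phi_0\Phi$. Represent $c$ by an embedded graph with smooth edges which avoids $B$, and fix $z\in Z$.

The $(1,1)$-current $\tau:\varphi\mapsto\int_c\varphi$ annihilates $H^0(C,Nz-B)$ for every $N\geq0$. By Serre duality there is a distributional section $\eta_N$ of $K+B-Nz$ with $\bar\partial\eta_N=\tau$. For large $N$ this bundle has negative degree, so the solution is unique. Since $\eta_{N+1}$ also solves the problem for $N$, all these solutions coincide with a single form $\eta$.

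Outside the graph $\eta$ is meromorphic. It vanishes to infinite order at $z$, so it is zero on the face containing $z$. Let $\chi$ be the characteristic function of one side of an edge $e$. Near an interior point of $e$ we have $\bar\partial(\chi\alpha_e)=\pm\tau$, with a sign depending only on orientation conventions. By Weyl's lemma, $\eta$ extends holomorphically across $e$ from both sides, and the two extensions differ by $\pm\alpha_e$.

Passing from face to face, and continuing analytically inside each face, we see that $\eta$ is a section of $\L$ on every face with $S$ removed. Delete small discs around $S$ and give each face the coefficient $\eta$. This is a 2-chain whose boundary is $\pm c$ plus a sum of small loops. \qed

\subsection{Proof of the classification}
Assume first that the system is superintegrable and that $\Gamma_1$ has degree $d\geq3$.

\medskip\noindent\textbf{Step 1. Choice of the level set.}
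Let $\Pi\subset\mathbb P^n$ be the hyperplane $z_0+\sum I_jz_j=0$. The functions $\theta_j=z_j/(z_0+\sum I_lz_l)$, $j=1,\ldots,n$, are affine coordinates on its complement. On $X_i$ we have
\[
\theta_j=q_{ij}/\l_i^2\,,\qquad \omega_i(w)=\theta_w\l_i\,,\qquad\mbox{where}\quad \theta_w=\sum_{j\geq2}w_j\theta_j\,.
\]
On the normalization of each St\"ackel curve fix a finite set which contains the branch points of all the curves $C_i$ covering it and the images of the zeros and poles of the corresponding nonzero $q_{ij}$. For generic $I$ the hyperplane $\Pi$ meets every St\"ackel curve transversally, at smooth points outside this set. Add these intersection points to the finite set, and let $X_i^\circ$ be the part of $X_i$ lying over its complement.

Let $I$ vary in a small ball, over which the groups $H_1(X_i^\circ,\mathbb Q)$ are identified. Each $c=(c_1,\ldots,c_n)\in\bigoplus H_1(X_i^\circ,\mathbb Q)$ has a period vector $w\mapsto\sum_i\oint_{c_i}\omega_i(w)$, holomorphic in $I$. There are countably many classes $c$. So we can fix $I$ such that a period vector which vanishes at $I$ vanishes identically on the ball.

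The derivative of $\omega_i(w)$ with respect to $I_{j_1},\ldots,I_{j_m}$ is a nonzero multiple of $\theta_w\theta_{j_1}\cdots\theta_{j_m}\l_i$, with a factor depending only on $m$. Hence every class $c$ with zero period vector satisfies
\bq\label{mom}
\sum_i\oint_{c_i}\theta_w\,\Phi(\theta_1,\ldots,\theta_n)\,\l_i=0\qquad\mbox{for all }w\in W\mbox{ and all polynomials }\Phi\,.
\eq

\medskip\noindent\textbf{Step 2. Lower bound for $\dim U$.}
Let $C$ be the normalization of $\Gamma_1$ and $g$ its genus. Let $S\subset C$ be the finite set of Step 1, and let $Z\subset S$ be the $d$ points on $\Pi$. Define $\L$ as the $\mathbb Q$-span of the local branches of all forms $\l_i$ with $\Gamma_i=\Gamma_1$. It has finite monodromy and some rank $r\geq1$.

Let $\delta_s$ be the rank of $T_s-1$, where $T_s$ is the monodromy of $\L$ around $s\in S$. At the points of $Z$ we have $T_s=-1$ and $\delta_s=r$. Put $\delta=\sum_{s\in S\setminus Z}\delta_s$.

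The local system $\L$ is a quotient of the sum of the direct images of $\mathbb Q$ from the coverings $X_i^\circ\to C\setminus S$. This quotient splits because the monodromy is finite. So every cycle with coefficients in $\L$ is the image of rational cycles on these coverings, and by (G1) its period vector $w\mapsto\int_c\theta_w$ lies in $\Lambda$.

Suppose that this vector vanishes on $U$. By (G3), after subtracting small loops it vanishes on $W$. Then (\ref{mom}) and Lemma \ref{moment}, with $\Phi_0=\theta_2$, show that $c$ is homologous to a sum of small loops.

By the Euler characteristic, $\dim H_1(C\setminus S,\L)\geq r(2g-2+|S|)$. The small loops span a subspace of dimension at most $\sum_{s\in S}(r-\delta_s)$. Now (G2) gives
\bq\label{lower}
2\dim U\geq r(2g-2+d)+\delta\,.
\eq

\medskip\noindent\textbf{Step 3. Upper bound for $\dim U$.}
Here we compare a local system with a line bundle inside it; a related comparison is used in \cite{ll}. Near $s\in S$ every section of $\L$ is a Puiseux series in a local coordinate $x$, multiplied by $dx$. Let $\nu_s\in\mathbb Q$ be the least exponent which occurs in these series. At the points of $Z$ we have $\nu_s=1/2$.

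The product of the $N$ branches of $\l_1$ is a meromorphic section of $NK$. It has no zeros or poles outside $S$, and its order at $s$ is at least $N\nu_s$. Therefore
\[
\sum_{s\in S}\nu_s\leq2g-2\,.
\]
The coefficient of $x^{\nu_s}$ is a nonzero linear functional on the stalk, which $T_s$ multiplies by $e^{2\pi\mathrm i\nu_s}$. So this number is an eigenvalue of the rational matrix $T_s$. If it equals $-1$, then $\delta_s\geq1$. If it is not real, then its conjugate is also an eigenvalue, and $\delta_s\geq2$. In all cases $\lceil\nu_s\rceil-\nu_s\leq\delta_s/2$. Using this on $S\setminus Z$ and the exact value $1/2$ on $Z$, we get
\[
\deg E\leq2g-2+\dfrac{d+\delta}{2}\qquad\mbox{for}\qquad E=\sum_{s\in S}\lceil\nu_s\rceil\,s\,.
\]

Let $w\in U$. By (G2), all exponents in $\theta_w\alpha$ are greater than $-1$, for every section $\alpha$ of $\L$. Thus $\ord_s\theta_w>-1-\nu_s$, that is, $\ord_s\theta_w\geq-\lceil\nu_s\rceil$. By (\ref{nondeg}) the map $w\mapsto\theta_w$ embeds $U$ into $H^0(C,E)$. The Riemann--Roch theorem gives $h^0(E)\leq\max(g,\deg E+1-g)$, and since $d\geq2$ we obtain
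\bq\label{upper}
2\dim U\leq(2g-2+d)+\delta\,.
\eq
As $d\geq3$, we have $2g-2+d>0$. Comparing (\ref{lower}) with (\ref{upper}) we conclude that
\bq\label{rank}
r=1\,,\qquad \dim U=g-1+\dfrac{d+\delta}{2}>0\,.
\eq

\medskip\noindent\textbf{Step 4. A common curve and integer weights.}
Suppose that $\Gamma_i\neq\Gamma_1$, and take a nonzero $w\in U$. The form $\omega_i(w)$ is holomorphic and nonzero, so it has a nonzero period on some cycle $c_i$ in $X_i^\circ$. By (G1) there is a rational cycle $c_1$ on $X_1^\circ$ such that the pair $c_1,c_i$ has zero period vector.

Choose a polynomial $\Phi_1$ which vanishes on $\Gamma_1$ but not on $\Gamma_i$. Then (\ref{mom}) gives $\oint_{c_i}\theta_w\Phi_1\Phi\,\l_i=0$ for all $\Phi$. Apply Lemma \ref{moment} to $\Gamma_i$ and the local system spanned by the branches of $\l_i$. It shows that the image of $c_i$ is homologous to a sum of small loops. The integral of $\theta_w$ over a small loop is zero, because all exponents in $\theta_w\alpha$ are greater than $-1$. So $\oint_{c_i}\omega_i(w)=0$, a contradiction.

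Hence all St\"ackel curves coincide, and we have finite maps $\pi_i:C_i\to C$. Since $r=1$, all branches of all $\l_i$ are rational multiples of one form $\l$, and the monodromy acts on $\l$ by signs. We rescale $\l$ so that $\l_i=\pm k_i\pi_i^*\l$ with positive integers $k_i$. Then $\l^2$ is a meromorphic quadratic differential on $C$. The differentials $q_j=\theta_j\l^2$, where $\theta_0=1-\sum_{j\geq1} I_j\theta_j$, satisfy (\ref{common}).

\medskip\noindent\textbf{Step 5. Condition (A).}
The double cover $X$ given by $\l^2=q_0+\sum I_jq_j$ has $d+\delta$ branch points. So its odd holomorphic differentials form a space of dimension $g-1+(d+\delta)/2$. By (\ref{rank}) and (G2) they are exactly the forms $\theta_w\l$ with $w\in U$.

For $z\in C$ put $m_z=\min_j\ord_zq_j$, and define $D=\sum_z\lceil-m_z/2\rceil\,z$. Then all $q_j$ lie in $H^0(C,2K+2D)$. For a quadratic differential $v$, the form $v/\l$ is holomorphic if and only if $\ord_zv-m_z/2>-1$ for all $z$, that is, $v\in H^0(C,2K+D)$. Hence $H^0(C,2K+D)\subset\mathrm{span}(q_2,\ldots,q_n)$.

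It remains to check that $D$ is effective. Since $\sum m_z=4g-4-d$, we have
\[
\deg(2K+D)\geq2g-2+d/2>2g-1\,,
\]
so the linear system $|2K+D|$ has no base points. Thus for every $z$ some element of $\mathrm{span}(q_2,\ldots,q_n)$ has order $-D(z)=\lfloor m_z/2\rfloor$ at $z$. This order is at least $m_z$, which gives $m_z\leq0$ and $D(z)\geq0$.

\medskip\noindent\textbf{Step 6. Condition (B) and sufficiency.}
Now assume only (\ref{common}) and (A). The system is a finite cover of the system with $C_i=C$, so we may suppose that all $X_i$ equal $X$ and that equations (\ref{abel}) are $\sum k_i\,\omega(P_i)=0$, $\omega\in\W$. Take an $\iota$-invariant modulus $\m$ which bounds the poles of $\W$.

If the system is superintegrable, then $\W$ is algebraic for generic $I$, by Lemma \ref{group}. Conversely, suppose that $\W$ is algebraic for generic $I$. It is then the cotangent space of a quotient $G$ of $J_\m$ of dimension $n-1$. The dominant map $X^n\dashrightarrow G$ given by $\sum k_iP_i$ is constant on the trajectories, so generic trajectories are algebraic curves.

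We now use Bonnet's theorem \cite{bon}. For an algebraic vector field on an irreducible complex variety of dimension $N$, the Zariski closures of very generic trajectories have a common dimension $p$, and there are $N-p$ independent rational first integrals. With $N=2n$ and $p=1$ this gives superintegrability.

It remains to show that $\W$ is algebraic if and only if (B) holds. Put $\W'=\W+H^0(X,K_X)$. By (A) and (\ref{odd}), the space $\W$ contains all odd holomorphic differentials, so it is the odd part of $\W'$. The holomorphic forms and the odd forms are algebraic subspaces. Therefore $\W$ is algebraic if and only if $\W'$ is.

The annihilator of $\W'$ lies in $\Lie T\oplus\Lie V$. Connected algebraic subgroups of $T\times V$ are products of a subtorus and a linear subspace. So $\W'$ is algebraic if and only if $\W'/H^0(X,K_X)$ is the direct sum of a rational subspace of $(\Lie T)^*$ and a subspace of $(\Lie V)^*$. The projection to $(\Lie T)^*$ is the residue map, and the forms with at most simple poles are those with zero projection to $(\Lie V)^*$. Hence this is exactly condition (B). Proposition \ref{main} is proved. \qed

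\subsection{Positive definite metrics}
Call the system real if each $C_i$ contains an arc with a real local coordinate $u_i$ in which all $s_{ij}$ are real.

\begin{prop}\label{riem}
Let a real system satisfy the assumptions of Proposition \ref{main} and be superintegrable. If the metric $\mathrm g^{ii}$ is positive definite on an open subset of the product of the arcs, then the St\"ackel curve is rational. Thus the additional integrals come from addition of points on a curve $y^2=f(x)$ with polynomial $f$.
\end{prop}
\proof Take for $C$ the normalization of the common St\"ackel curve, as in Step 4. This curve has infinitely many real points, so it is defined over $\mathbb R$, and $\pi_i$ maps the $i$-th arc into $C(\mathbb R)$.

If $g\geq1$, there is a nonzero real holomorphic differential $\omega$ on $C$. Write $\pi_i^*\omega=a_i(u_i)\,du_i$, where the functions $a_i$ are real and not identically zero. By (A), $\omega^2$ is a linear combination of $q_2,\ldots,q_n$. Since $\sum_i\mathrm g^{ii}s_{ij}=0$ for $j\geq2$, we obtain
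\[
\sum_i\mathrm g^{ii}\,k_i^2\,a_i(u_i)^2=0\,.
\]
This is impossible for a positive definite metric. \qed

\section{Conclusion}
The elliptic curve arithmetic of \cite{ts19} and the hyperelliptic arithmetic of \cite{ts20} form the genus zero part of a larger construction. For a curve $C$ of any genus, the equation
\[
k_1[P_1-\iota P_1]+\cdots+k_n[P_n-\iota P_n]=\mathrm{const}
\]
on a Prym variety describes the trajectories of a St\"ackel system with $2n-1$ rational first integrals. Proposition \ref{main} shows that for $n\geq4$ this equation, taken in a quotient of a generalized Prym variety, is the only source of maximal superintegrability among algebraic St\"ackel systems satisfying (\ref{nondeg}). For positive definite metrics only the rational base curve survives.

Three cases lie outside the classification: separated relations which are not algebraic, St\"ackel matrices with linearly dependent entries in a row (as for Cartesian or spherical coordinates), and systems with $n\leq3$ all of whose St\"ackel curves are lines or conics. The two-dimensional systems of Section 2.1 belong to the last case, so they are covered by Proposition \ref{constr} but not by the converse.

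\end{document}
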